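\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\PD}{\mathrm{PDiff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\sloppy
\title{Mapping class groups and piecewise smooth maps in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{6pt}

\begin{abstract}
Baik, Kim and Koberda proved that, apart from the virtually free cases, no finite index subgroup of a mapping class group acts faithfully on the circle by $C^2$-diffeomorphisms. We study the same problem when discontinuities are allowed, or when the circle is replaced by a Cantor set. We prove that $(\Z\times F_2^{10})*\Z$ is not a group of piecewise $C^2$ bijections of any perfect compact subset of the line. Hence, with finitely many possible exceptions, mapping class groups do not virtually embed in such a group. This includes the groups of isometric, affine and smooth generalized interval exchanges. For diffeomorphisms of Cantor sets we obtain the sharp result: the group $(\Z\times F_2)*\Z$ does not embed, and only the virtually free mapping class groups virtually embed.
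\end{abstract}

\section{Introduction}

In this article, $K$ is a nonempty compact subset of $\R$ without isolated points. The two examples to keep in mind are the segment $[0,1]$ and a Cantor set.

Smoothness puts strong algebraic constraints on a group acting on a compact one-manifold. Many natural actions in dimension one, however, are only piecewise smooth: interval exchanges, first return maps of flows on surfaces, and Thompson's group $V$ are examples. One would like to know which of the constraints survive. The difficulty is that such maps preserve no order, and that a long word cuts an interval into many pieces.

A diffeomorphism $f$ between compact intervals is of class $C^{1+bv}$ if it is $C^1$ and $\log|f'|$ has bounded variation. This holds for $C^2$-diffeomorphisms. Below, $r$ stands for $1$ or $1+bv$.

\begin{definition}\label{def}
A \emph{piecewise $C^r$-diffeomorphism} of $K$ is given by finitely many $C^r$-diffeomorphisms $f_i:I_i\to J_i$ between compact intervals, such that
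\begin{enumerate}
\item each of the families $(I_i)$ and $(J_i)$ covers $K$ and has pairwise disjoint interiors;
\item $f_i(K\cap \operatorname{int} I_i)=K\cap\operatorname{int} J_i$ for every $i$.
\end{enumerate}
This defines a map on the complement of a finite subset of $K$. Identifying two maps which agree outside a finite set, we obtain a group $\PD^r(K)$.
\end{definition}

\begin{remark}
The group $\PD^{1+bv}([0,1])$ contains the interval exchanges, with or without flips, the affine and projective interval exchanges, and the piecewise $C^2$ homeomorphisms of the circle.

When $K$ is a Cantor set, $\PD^{1+bv}(K)$ contains the group $\mathfrak{diff}^{1+Lip}(K)$ of \cite{FN,MM}. The latter consists of the homeomorphisms of $K$ which extend, near each point, to a diffeomorphism between intervals with Lipschitz derivative. For the ternary Cantor set, it contains $V$.
\end{remark}

\subsection{Mapping class groups}

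Let $\Mod(S_{g,p})$ be the mapping class group of the orientable surface of genus $g$ with $p$ punctures. It is virtually free (possibly finite) when $3g-3+p\le1$. Farb asked in \cite{Farb} whether mapping class groups have finite index subgroups acting faithfully on the circle by $C^2$-diffeomorphisms. Baik, Kim and Koberda \cite{BKK} showed that this never happens for $3g-3+p\ge2$, even in class $C^{1+bv}$. Kim and Koberda \cite{KK} then found a simple obstruction: the group $(\Z\times F_2)*\Z$, where $F_2$ is free of rank two, has no faithful $C^{1+bv}$ action on the circle.

For discontinuous maps, the only comparable result we know concerns $V$. Bleak and Salazar-D\'iaz \cite{BS} proved that $V$ does not contain $\Z^2*\Z$; see also \cite{CH}. To our knowledge, the question whether mapping class groups virtually embed was open in the literature for $\PD^{1+bv}(K)$, and even for isometric interval exchanges. For those, Katok asked whether $F_2$ embeds, and the results of \cite{DFG,Gou} concern generic pairs.

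\begin{theorem}\label{main}
The group $(\Z\times F_2^{10})*\Z$ does not embed in $\PD^{1+bv}(K)$.
\end{theorem}

\begin{corollary}\label{mcg}
If $3g+p\ge22$, and in particular if $g\ge8$, no finite index subgroup of $\Mod(S_{g,p})$ embeds in $\PD^{1+bv}(K)$.
\end{corollary}

\begin{proof}
We use the following theorem of Koberda \cite{Kob}. Given finitely many pairwise non-isotopic essential simple closed curves, for every large enough $n$ the $n$-th powers of their Dehn twists generate the right-angled Artin group in which two generators commute exactly when the curves can be made disjoint.

The surface contains $\lfloor(3g+p-2)/2\rfloor\ge10$ disjoint essential subsurfaces, each a one-holed torus or a four-holed sphere, where a hole may be a puncture (see \cite{BF}). Take two intersecting curves in each of ten such subsurfaces, one essential boundary curve of one of them, and a last curve which intersects these $21$ curves. Suitable powers of the twists lie in a given finite index subgroup and generate $(\Z\times F_2^{10})*\Z$.
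\end{proof}

\begin{remark}
Theorem \ref{main} is false for $\PD^1(K)$. Indeed, right-angled Artin groups are residually torsion-free nilpotent, and so act faithfully on $[0,1]$ by $C^1$-diffeomorphisms \cite{FF}.

We do not expect the exponent $10$ to be optimal. For arbitrary piecewise smooth maps, we leave open the finitely many surfaces with $5\le 3g+p\le21$. They are treated in Theorem \ref{sharp} for two classes of maps.
\end{remark}

Theorem \ref{main} is proved in Section \ref{sec:centralizers}.

\subsection{Elements with disjoint supports}

Two elements of $\PD^1(K)$ have \emph{disjoint supports} if all but finitely many points of $K$ are fixed by at least one of them. The main step towards Theorem \ref{main} only requires the class $C^1$.

\begin{theorem}\label{disjoint}
Let $a_1,\dots,a_{11},t$ be elements of $\PD^1(K)$, where the $a_i$ have pairwise disjoint supports. Then the natural morphism $\Z^{11}*\Z\to\langle a_1,\dots,a_{11},t\rangle$ is not injective.
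\end{theorem}

For $C^1$-diffeomorphisms of a compact one-manifold, two elements $a_i$ suffice: this is the $abt$-lemma of \cite{KK}. Its proof moves supports along the manifold, which is not possible here, since the maps may preserve Lebesgue measure.

We use random commutators instead. The probability that a given point lies in the support decreases doubly exponentially with the depth of the commutator, whereas the number of endpoints of a set containing the support grows only exponentially. In the end no endpoint is left. The squaring of support densities under commutators comes from Babai, Beals and Seress \cite{BBS}. Commutators with shrinking supports are also the main tool of \cite{DFG,Gou}, under genericity assumptions that we do not need.

Theorem \ref{disjoint} is proved in Section \ref{sec:disjoint}.

\subsection{Diffeomorphisms of Cantor sets}

When the maps have no infinite minimal set, another argument gives the same obstruction as for smooth actions on the circle.

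\begin{theorem}\label{sharp}
The group $(\Z\times F_2)*\Z$ does not embed in $\mathfrak{diff}^{1+Lip}(K)$, for any Cantor set $K\subset\R$. Nor does it embed in the group of piecewise $C^{1+bv}$ homeomorphisms of the circle.
\end{theorem}

\begin{corollary}
Some finite index subgroup of $\Mod(S_{g,p})$ embeds in $\mathfrak{diff}^{1+Lip}(K)$ for some Cantor set $K$ if and only if $3g-3+p\le1$.
\end{corollary}

\begin{proof}
If $3g-3+p\ge2$, argue as for Corollary \ref{mcg} with a single subsurface. Otherwise the group is virtually free, and finitely generated free groups embed in $V$.
\end{proof}

It is shown in \cite{KK} that a right-angled Artin group either contains $(\Z\times F_2)*\Z$, or is a direct product of free products of free abelian groups, and that in the second case it embeds in $\mathrm{Diff}^\infty(S^1)$. So Theorem \ref{sharp} has the following consequence.

\begin{corollary}
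A right-angled Artin group which embeds in one of the groups of Theorem \ref{sharp} embeds in $\mathrm{Diff}^\infty(S^1)$.
\end{corollary}

Theorem \ref{sharp} is proved in Section \ref{sec:cantor}.

\section{One-sided points}\label{sec:prelim}

We first turn our maps into homeomorphisms of a compact space, by the usual doubling of points (see for instance \cite{Cor,GM}).

Let $\hK$ consist of the pairs $(x,+)$, where $x\in K$ is a limit of points of $K$ from the right, and the pairs $(x,-)$, where $x\in K$ is such a limit from the left. Order $\hK$ lexicographically, with $-<+$, and let $\pi:\hK\to K$ be the projection. Every subset has a supremum, so $\hK$ is compact for the order topology. It is first countable, has no isolated point, and its clopen intervals form a basis. The \emph{hull} of an interval $J\subset\hK$ is the smallest real interval containing $\pi(J)$.

A point $\xi=(x,+)$ has a basis of neighbourhoods of the form $[\xi,\eta]$ with $\eta>\xi$. We say that such points $\eta$ lie \emph{in front of} $\xi$, and we make the symmetric convention for $(x,-)$. Behind $\xi$ there is an adjacent point $\nu(\xi)$, unless $\xi$ is one of the two ends of $\hK$. Letting $\nu$ exchange the two ends, we get an involution $\nu$ of $\hK$ without fixed points.

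The group $\PD^r(K)$ acts faithfully on $\hK$ by homeomorphisms, and from now on we only consider this action. We write $\supp g$ for the open set of points of $\hK$ moved by $g$. Disjointness of supports has the same meaning as in the introduction.

Given finitely many elements, there is an \emph{adapted partition} of $\hK$ into finitely many clopen intervals, called \emph{pieces}. This means that each of the elements maps each piece monotonically onto an interval, and is induced there by a $C^r$-diffeomorphism defined on the hull.

If $g$ fixes a point of a piece, it is increasing on that piece. If $g$ is increasing on an interval $J$ contained in a piece and has no fixed point in $J$, then it moves all the points of $J$ in the same direction. Indeed, otherwise its extension would fix a point of $K$ or preserve a gap of $K$ inside the hull, and $g$ would fix a point of $J$. In particular, an isolated fixed point of $g$ is attracting for $g$ or for $g^{-1}$.

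For a clopen set $A\subset\hK$ and an element $g$, put
$$\partial A=\{\xi\in A\mid \nu(\xi)\notin A\},\qquad D(g)=\#\{\xi\in\hK\mid g\nu(\xi)\neq\nu g(\xi)\}.$$

\begin{lemma}\label{boundary}
Let $A,B$ be clopen sets and $g,h\in\PD^1(K)$.
\begin{enumerate}
\item The set $\partial A$ is finite. It is empty only if $A=\emptyset$ or $A=\hK$.
\item $\partial(A\cup B)\subset\partial A\cup\partial B$ and $\partial(A\cap B)=(\partial A\cap B)\cup(\partial B\cap A)$.
\item $D(g)$ is finite, $D(g^{-1})=D(g)$ and $D(gh)\le D(g)+D(h)$.
\item $\#\partial(gA)\le\#\partial A+D(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A$ is a finite union of maximal clopen intervals. The points of $\partial A$ are endpoints of these intervals, and every such endpoint which is not an end of $\hK$ lies in $\partial A$. This gives the first item. The map $g$ commutes with $\nu$ except possibly at the endpoints of the pieces of an adapted partition, so $D(g)$ is finite. The other statements follow from the definitions.
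\end{proof}

We write $[g,h]=ghg^{-1}h^{-1}$, and we use three standard facts about a free product $A*B$. The kernel of $A*B\to A\times B$ is free, with basis the elements $[x,y]$ for $x\in A\setminus\{1\}$ and $y\in B\setminus\{1\}$. If $u\notin A$, then $A$ and $uAu^{-1}$ generate their free product. If $B=\langle t\rangle$ is infinite cyclic, the subgroups $t^jAt^{-j}$, $j\in\Z$, generate their free product.

\section{Elements with disjoint supports}\label{sec:disjoint}

This section contains the proof of Theorem \ref{disjoint}. It rests on the two following statements. All random variables take finitely many values.

\begin{proposition}\label{random}
Let $(w_0,A_0)$ be a random pair, where $w_0\in\PD^1(K)$ and $A_0$ is a clopen set containing $\supp w_0$. Suppose that there is $\delta_0<1/3$ such that $\Prob(\xi\in A_0)\le\delta_0$ for every $\xi\in\hK$. Let $(t_k)_{k\ge0}$ be a sequence in $\PD^1(K)$ with $D(t_k)=O(k+1)$. Define random elements by
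$$w_{k+1}=[w_k,\ t_kw_k't_k^{-1}],$$
where $w_k'$ is an independent copy of $w_k$. Then $\Prob(w_k=1)$ tends to $1$.
\end{proposition}

The supports of the $a_i$ may have infinitely many components, and their closures may meet. So we cannot take for $w_0$ a random $a_i$. The next lemma deals with this point.

\begin{lemma}\label{local}
Let $a,b,c,d\in\PD^1(K)$ satisfy $\supp a\cap\supp b=\emptyset$ and $\supp c\cap\supp d=\emptyset$. Then $\psi=[[a,c],[b,d]]$ is the identity near every common fixed point of $a,b,c,d$.
\end{lemma}

We postpone both proofs and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{disjoint}]
Assume that the morphism is injective. The groups $H_j=t^j\langle a_1,\dots,a_{11}\rangle t^{-j}$ then generate their free product.

Choose uniformly at random an ordered pair $(a,b)$ of distinct elements among the $a_i$. Independently, choose an ordered pair $(c,d)$ of distinct elements among the $ta_it^{-1}$. Put $w_0=[[a,c],[b,d]]$. This is the commutator of two distinct members of a free basis, so it is a nontrivial element of $H_0*H_1$.

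By Lemma \ref{local}, the compact set $\overline{\supp w_0}$ is contained in the open set $\supp a\cup\supp b\cup\supp c\cup\supp d$. For each value of $(a,b,c,d)$, choose a clopen set $A_0$ between these two sets. A given point lies in the support of at most one $a_i$, and of at most one $ta_it^{-1}$. Hence
$$\Prob(\xi\in A_0)\le1-\Big(\frac9{11}\Big)^2=\frac{40}{121}<\frac13 .$$

Let $t_k=t^{k+2}a_1t^{-k-2}\in H_{k+2}$. Then $D(t_k)=O(k+1)$ by Lemma \ref{boundary}. By induction and the normal form in free products, every value of $w_k$ is a nontrivial element of $H_0*\dots*H_{k+1}$. This contradicts Proposition \ref{random}.
\end{proof}

\subsection{Proof of Proposition \ref{random}}

For two permutations $u,v$ of a set, and $I=\supp u\cap\supp v$, one has
\begin{equation}\label{supports}
\supp[u,v]\subset I\cup uI\cup vI .
\end{equation}
To check this, take $\xi$ outside the right-hand side. If $v\xi=\xi$, then $v$ also fixes $u^{-1}\xi$. If $v\xi\ne\xi$, then $u$ fixes both $\xi$ and $v^{-1}\xi$. In both cases $[u,v]\xi=\xi$.

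We attach to $w_k$ a random clopen set $A_k\supset\supp w_k$. Suppose that $(w_k,A_k)$ is defined, and let $(w_k',A_k')$ be an independent copy. Put
$$v_k=t_kw_k't_k^{-1},\qquad B_k=t_kA_k',\qquad C_k=A_k\cap B_k,$$
$$A_{k+1}=C_k\cup w_kC_k\cup v_kC_k .$$
By \eqref{supports}, the set $A_{k+1}$ contains the support of $w_{k+1}=[w_k,v_k]$. The pairs $(w_k,A_k)$ and $(v_k,B_k)$ are independent.

\emph{Densities.} Suppose that $\Prob(\xi\in A_k)\le\delta_k$ for every $\xi$. The same bound then holds for $B_k$, so $\Prob(\xi\in C_k)\le\delta_k^2$. As $A_k$ contains $\supp w_k$, it is $w_k$-invariant. Thus $\xi\in w_kC_k$ if and only if $\xi\in A_k$ and $w_k^{-1}\xi\in B_k$. Conditionally on $(w_k,A_k)$, the second event has probability at most $\delta_k$. Hence $\Prob(\xi\in w_kC_k)\le\delta_k^2$, and likewise $\Prob(\xi\in v_kC_k)\le\delta_k^2$. We can therefore take $\delta_{k+1}=3\delta_k^2$, that is,
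$$\delta_k=\tfrac13(3\delta_0)^{2^k}.$$

\emph{Boundaries.} Let $M_k=13^kM_0$. Take $M_0$ so large that $D(t_k)\le M_k$ for all $k$, and that all the values of $D(w_0)$ and $\#\partial A_0$ are at most $M_0$. If $D(w_k)$ and $\#\partial A_k$ are at most $M_k$, Lemma \ref{boundary} gives
$$D(v_k)\le3M_k,\qquad \#\partial B_k\le2M_k,\qquad \#\partial C_k\le3M_k,$$
and then $D(w_{k+1})\le8M_k$ and $\#\partial A_{k+1}\le13M_k$. So these bounds hold for every $k$.

\emph{Conclusion.} By independence, each point of $\partial A_k$ belongs to $B_k$ with conditional probability at most $\delta_k$, and the same is true with $A_k$ and $B_k$ exchanged. By the second item of Lemma \ref{boundary}, the expectation of $\#\partial C_k$ is at most $3\delta_kM_k$. Fix $\xi_0\in\hK$. If $C_k\neq\emptyset$, then $\partial C_k\neq\emptyset$ or $\xi_0\in C_k$. Hence
$$\Prob(C_k\ne\emptyset)\le3\delta_kM_k+\delta_k^2,$$
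which tends to $0$ because $3\delta_0<1$. When $C_k$ is empty, $w_{k+1}=1$. \qed

\subsection{Proof of Lemma \ref{local}}

This is a variant of the two-jumps lemma of \cite{BKK}. We compare displacements as in Thurston's stability theorem \cite{Thu}.

The word $\psi$ has length $16$, and it becomes trivial if any one of its four letters is deleted. Let $\xi$ be a common fixed point, and let $S$ consist of $a,b,c,d$ and their inverses. Near $\xi$, each $s\in S$ is induced by an increasing $C^1$-diffeomorphism, which we also call $s$.

Suppose that one of the four maps, say $a$, has derivative different from $1$ at $\pi(\xi)$. Then $a$ moves every point near $\xi$ other than $\xi$. So $b$ is the identity near $\xi$, and so is $\psi$.

Otherwise, choose an interval neighbourhood $U$ of $\xi$ on whose hull $|s'-1|\le1/100$ for all $s\in S$. Take $\eta$ so close to $\xi$ that the points $\eta=\eta_0,\eta_1,\dots,\eta_{16}$ obtained by applying the successive letters of $\psi$ all lie in $U$. Put $x_j=\pi(\eta_j)$ and
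$$\Delta=\max_{s\in S}|s(x_0)-x_0|.$$
If $\Delta=0$, every letter fixes $\eta$. Suppose that $\Delta>0$. For $s\in S$ and $0\le j\le16$, we have
$$\big|(s(x_j)-x_j)-(s(x_0)-x_0)\big|\le|x_j-x_0|/100 .$$
By induction, $|x_j-x_0|\le2j\Delta\le32\Delta$. An element $s$ realizing the maximum therefore moves every $x_j$. If for instance $s=a^{\pm1}$, then $b$ fixes every $\eta_j$. Deleting $b$ from the word does not change the image of $\eta$, so $\psi(\eta)=\eta$. \qed

\section{Centralizers}\label{sec:centralizers}

To apply Theorem \ref{disjoint}, we have to produce disjoint supports from commuting free groups. This is where the bounded variation of the derivative is used.

\begin{proposition}\label{centralizer}
Every $f\in\PD^{1+bv}(K)$ has a power $f^n$, $n\ge1$, with the following property. Every finitely generated subgroup $Z$ of $\PD^{1+bv}(K)$ which commutes with $f$ has a finite index subgroup $Z_0$ such that $[Z_0,Z_0]$ acts trivially on $\supp f^n$.
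\end{proposition}

\begin{corollary}\label{product}
If $\Z\times F_2^{k}$ is a subgroup of $\PD^{1+bv}(K)$, one can choose a nontrivial element in each of the $k+1$ factors so that their supports are pairwise disjoint.
\end{corollary}

\begin{proof}
Apply the proposition to a generator $f$ of the first factor, and put $a_1=f^n$. Each of the other factors contains a free group of rank two which acts trivially on $\supp a_1$. Keep these subgroups, replace the first of them by an infinite cyclic subgroup, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(\Z\times F_2^{10})*\langle t\rangle$ is a subgroup of $\PD^{1+bv}(K)$. Corollary \ref{product} provides $a_1,\dots,a_{11}$ with pairwise disjoint supports. Together with $t$, they generate $\Z^{11}*\Z$, which Theorem \ref{disjoint} forbids.
\end{proof}

The rest of the section is devoted to Proposition \ref{centralizer}. After two preliminary lemmas, we study the action of $Z$ near each kind of minimal set of $f$.

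\subsection{Two preliminary results}

The first lemma is an analogue of classical finiteness properties of codimension one foliations.

\begin{lemma}\label{finite}
The finite orbits in $\hK$ of a finitely generated subgroup of $\PD^1(K)$ have bounded cardinality. An element of $\PD^1(K)$ has only finitely many infinite minimal sets.
\end{lemma}

\begin{proof}
Take a partition into $m$ pieces, adapted to a symmetric generating set. For a closed invariant set $Y$, call a point of $Y$ \emph{extreme} if it is the least or the greatest point of $Y$ in its piece. There are at most $2m$ extreme points. Two points of $Y$ which are consecutive in $Y$ and lie in the same piece are sent by each generator to points which are consecutive in $Y$.

Let $Y$ be a union of finite orbits $O_1,\dots,O_N$ with $\#O_{i+1}>2\#O_i$. Suppose that $O_i$ contains no extreme point. Each point of $O_i$ then has two neighbours in $Y$, one in front and one behind, both in its own piece. The two resulting maps $O_i\to Y$ are equivariant and at most two-to-one. Looking at the least point of $O_i$, we see that one of them maps $O_i$ onto some $O_j$ with $j\ne i$. So $\#O_j\le\#O_i\le2\#O_j$, which is impossible. Hence $N\le2m$, and the first statement follows.

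Now let $Y$ be a union of $N$ infinite minimal sets of an element $f$, and let $M$ be one of them. It is clopen in $Y$, so only finitely many points of $M$ are consecutive in $Y$ to a point of $Y\setminus M$. If $M$ had no extreme point, this finite set would be $f$-invariant and would contain the least point of $M$. This contradicts minimality. Hence $N\le2m$ again.
\end{proof}

The second one is a form of Kopell's lemma \cite{Kop}. A version for Cantor sets is given in \cite[Section 4]{MM}.

\begin{lemma}\label{kopell}
Let $S$ be a finite subset of $\PD^{1+bv}(K)$, and let $g\in\PD^1(K)$ commute with every element of $S$. Fix a partition adapted to $S\cup\{g\}$. Let $(J_n)_{n\ge0}$ be closed intervals of $\hK$, each contained in a piece, whose hulls have pairwise disjoint interiors. Suppose that $J_{n+1}=s_n(J_n)$ with $s_n\in S$, and that $g$ fixes both endpoints of $J_0$. Then $g$ is the identity on $J_0$.
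\end{lemma}

\begin{proof}
Let $L_n$ be the hull of $J_n$. We may assume that $L_0$ is not a point. The element $h_n=s_{n-1}\cdots s_0$ is induced on $J_0$ by a diffeomorphism $L_0\to L_n$. As the $L_j$ have disjoint interiors, the variation of $\log|h_n'|$ on $L_0$ is bounded by a constant $V$ independent of $n$.

By commutation, $g$ fixes the endpoints of every $J_n$. So it is induced there by an increasing diffeomorphism of $L_n$, whose derivative takes the value $1$. The lengths of the $L_n$ tend to $0$. By uniform continuity of the derivative, this diffeomorphism and its inverse are $(1+\varepsilon_n)$-Lipschitz, with $\varepsilon_n\to0$.

For $k\in\Z$ and distinct $x,y\in\pi(J_0)$, the relation $h_ng^k=g^kh_n$ and the mean value theorem give
$$\frac{|g^kx-g^ky|}{|x-y|}\le e^V\,\frac{|g^kh_nx-g^kh_ny|}{|h_nx-h_ny|}\le e^V(1+\varepsilon_n)^{|k|}.$$
Letting $n\to\infty$, we find that all the powers of $g$ are $e^V$-Lipschitz on $\pi(J_0)$. In particular $|gx-x|\le e^V|g^{k+1}x-g^kx|$ for all $k$. The sequence $(g^kx)_{k\ge0}$ is monotone and bounded, so $gx=x$. As $g$ is increasing on $J_0$, it is the identity there.
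\end{proof}

By Lemma \ref{finite}, we can replace $f$ by a power whose periodic points are all fixed. We do so until the end of the section. We also fix $Z$, a finite symmetric generating set $S$ of $Z$, and a partition adapted to $S\cup\{f,f^{-1}\}$.

\subsection{Isolated fixed points}

\begin{lemma}\label{isolated}
There is a finite index subgroup $Z_1$ of $Z$ such that each element of $[Z_1,Z_1]$ is the identity near each isolated fixed point of $f$.
\end{lemma}

\begin{proof}
Call an isolated fixed point $p$ \emph{ordinary} if its piece contains another fixed point of $f$ in front of $p$. In that case, let $J_p$ be the closed interval from $p$ to the nearest such point. All but finitely many isolated fixed points are ordinary. If $p$ and $s(p)$ are ordinary, with $s\in S$, then $s(J_p)=J_{s(p)}$.

Suppose that an isolated fixed point has an infinite $Z$-orbit. The Schreier graph of this orbit contains an infinite injective path $p_0,p_1,\dots$ made of ordinary points. These points are all attracting or all repelling, so the intervals $J_{p_n}$ are distinct, and their hulls have disjoint interiors. By Lemma \ref{kopell}, $f$ is the identity on $J_{p_0}$, which is absurd. So these orbits are finite, and they have bounded cardinality by Lemma \ref{finite}. As $Z$ is finitely generated, some finite index subgroup $Z_1$ fixes every isolated fixed point of $f$.

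Let $p$ be such a point. We show that the germs at $p$ of the elements of $Z_1$ commute, by the usual argument of Kopell and H\"older (compare \cite[Section 4]{MM}). We may assume that $p$ is of the form $(x,+)$ and, replacing $f$ by $f^{-1}$ if needed, that it is attracting.

Suppose that $g\in Z_1$ has fixed points other than $p$ arbitrarily close to $p$. Take one of them, $\eta$, very close to $p$. Lemma \ref{kopell}, applied to the intervals $[f^{n+1}\eta,f^n\eta]$, shows that $g$ is the identity near $p$. Hence a nontrivial germ moves all the points near $p$, other than $p$, in the same direction. We obtain a bi-invariant total order on the group of germs by setting $g<h$ if $g\xi<h\xi$ for all $\xi\neq p$ close to $p$.

Let $g<1$, and let $h$ be any germ. For $\eta\ne p$ close to $p$, the points $g^n\eta$ tend to $p$, so $g^n\eta<h\eta$ for some $n$. Applying $f^k$, we get $g^n(f^k\eta)<h(f^k\eta)$ for all $k\ge0$. Hence $g^n<h$, and the order is Archimedean. By H\"older's theorem (see \cite[Section 2.2]{Nav}), a group with a bi-invariant Archimedean total order is abelian.
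\end{proof}

\subsection{Infinite minimal sets}

\begin{lemma}\label{minimal}
Let $M$ be an infinite minimal set of $f$. There is a finite index subgroup $Z_M$ of $Z$ such that each element of $[Z_M,Z_M]$ is the identity near $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, we may assume that $Z$ preserves $M$.

\emph{First step: the action on $M$ is virtually abelian.} We look at the discontinuities which persist along orbits, as Novak did for interval exchanges \cite{Nov}.

The set $M$ has no isolated point, so each of its points is a limit of points of $M$ lying in front of it. As for $\hK$, we get an involution $\nu_M$ of $M$ without fixed points, which exchanges consecutive points of $M$ and also its two ends. Each element of $\langle f,Z\rangle$ commutes with $\nu_M$ outside a finite set. An $f$-orbit in $M$ is infinite, so it visits a finite set only finitely many times. Therefore, for $\xi\in M$, the sequence $f^{-n}\nu_Mf^n(\xi)$ is eventually constant as $n\to+\infty$ and as $n\to-\infty$. Call the two limits $\nu_+(\xi)$ and $\nu_-(\xi)$. For the same reason, $\nu_+$ and $\nu_-$ are involutions without fixed points which commute with $f$ and with $Z$. They agree with $\nu_M$ outside finitely many $f$-orbits.

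Suppose that $\nu_+\ne\nu_-$. The set where they differ is a nonempty finite union of $f$-orbits, and it is $Z$-invariant. A finite index subgroup of $Z$ preserves one of these orbits, and acts on it by powers of $f$. This orbit is dense in $M$, so the subgroup acts on $M$ through an abelian group.

Suppose now that $\nu_+=\nu_-$, and call this involution $\sigma$. On each exceptional orbit, $\sigma$ agrees with $\nu_M$ far in the future and far in the past. So they differ at finitely many points. Cut $M$ into finitely many clopen intervals of $M$, in such a way that these points are endpoints. Identifying consecutive points in one of these intervals gives a compact, connected, separable, linearly ordered space with more than one point, that is, an arc. The involution $\sigma$ pairs the endpoints of these arcs. Hence $M/\sigma$ is a finite union of circles, on which $f$ acts minimally.

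On each circle, the first return map of $f$ is minimal, so it is conjugate to an irrational rotation and its centralizer is abelian. Thus the finite index subgroup of $Z$ which preserves each circle acts on $M/\sigma$ through an abelian group. Finally, an element $g$ which is trivial on $M/\sigma$ is trivial on $M$. Indeed, if $\eta\in M\setminus\{\xi\}$ tends to $\xi$, then $\sigma(\eta)$ also tends to $\xi$. Since $g\eta\in\{\eta,\sigma(\eta)\}$, continuity gives $g\xi=\xi$.

\emph{Second step: an element $g\in Z$ which is trivial on $M$ is trivial near $M$.} Take a partition adapted to $f,f^{-1}$ and $g$. Call \emph{gap} a closed interval of $\hK$ bounded by two consecutive points of $M$, and call it \emph{bad} if it is not contained in a piece. There are finitely many bad gaps. The image under $f^{\pm1}$ of any other gap is a gap.

If the forward images of a gap never reach a bad gap, they are pairwise distinct because $M$ contains no periodic point. By Lemma \ref{kopell}, $g$ is the identity on this gap. The same holds for backward images. A gap which reaches a bad gap in both directions has an endpoint lying, on its $f$-orbit, between two endpoints of bad gaps. There are only finitely many such points. So $g$ is the identity on $M$ and on all but finitely many gaps. This set is a neighbourhood of $M$, because each point of $M$ is a limit of points of $M$ lying in front of it.
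\end{proof}

\subsection{End of the proof of Proposition \ref{centralizer}}

Let $Z_0$ be the intersection of $Z_1$ and of the finitely many groups $Z_M$. Take $g\in[Z_0,Z_0]$ and $\xi\in\supp f$.

The closure of the $f$-orbit of $\xi$ contains a minimal set, which is either infinite or a fixed point $p$. If $p$ is not isolated in $\Fix(f)$, the orbit enters an interval bounded by $p$ and another fixed point, on which $f$ is increasing. It then converges monotonically to a fixed point, and this one is isolated. So the orbit always accumulates on an infinite minimal set or on an isolated fixed point. By Lemmas \ref{isolated} and \ref{minimal}, $g$ fixes some point $f^n\xi$. As $g$ commutes with $f$, it fixes $\xi$. \qed

\section{Diffeomorphisms of Cantor sets}\label{sec:cantor}

Call an element of $\PD^1(K)$ \emph{tame} if all its minimal sets in $\hK$ are finite. For tame elements, two disjoint supports are enough.

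\begin{proposition}\label{tame}
Let $a,b,t\in\PD^1(K)$, where $a$ and $b$ are tame and have disjoint supports. Then the natural morphism $\Z^2*\Z\to\langle a,b,t\rangle$ is not injective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $(\Z\times F_2)*\langle t\rangle$ embeds in one of the two groups. Corollary \ref{product} gives $a$ and $b$ with disjoint supports such that $\langle a,b,t\rangle=\Z^2*\Z$. It remains to see that they are tame. As $\pi$ has finite fibres, this can be checked on the Cantor set or on the circle.

For a Cantor set, we use the following consequence of Sacksteder's theorem, due to Malicet and Militon \cite[Section 3.1]{MM}. If a finitely generated subgroup of $\mathfrak{diff}^{1+Lip}(K)$ has an infinite minimal set, then some element has a hyperbolic fixed point in this set. For a cyclic group this point would be periodic, so there is no infinite minimal set.

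On the circle, $a$ and $b$ have fixed points since their supports are disjoint. Their minimal sets are therefore finite.
\end{proof}

We turn to Proposition \ref{tame}, and assume that the morphism is injective. By Lemma \ref{finite}, after passing to powers, all the periodic points of $a$ and $b$ are fixed. Put
$$c=tat^{-1},\quad d=tbt^{-1},\quad A=\langle a,b\rangle,\quad B=\langle c,d\rangle,\quad G=A*B,$$
and let $N$ be the kernel of $G\to A\times B$. It is a free group.

Say that a closed set $C\subset\hK$ is \emph{thick} if every neighbourhood of $C$ contains $\overline{\supp u}$ for some $u\in N\setminus\{1\}$. The group $G$ permutes the thick sets. Moreover, \emph{any two thick sets intersect}. Otherwise two nontrivial elements of $N$ would have disjoint supports, and would generate a copy of $\Z^2$ in a free group.

We shrink thick sets by the two operations below. They are adapted from the argument of Bleak and Salazar-D\'iaz for $V$ \cite{BS}, where supports have only finitely many components. Write $C'$ for the set of accumulation points of $C$.

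\begin{lemma}\label{clear}
Let $R$ be a finite subset of $\Fix(A)$. There is a finite set $T\subset A$ with the following property. For every $u\in N\setminus\{1\}$, some $v\in N\setminus\{1\}$ is the identity near $R$ and satisfies $\supp v\subset\bigcup_{h\in T}h(\supp u)$.
\end{lemma}

\begin{lemma}\label{push}
If $C$ is thick, there is a thick set $C_*$ such that $C_*'\subset C'\cap\Fix(A)$.
\end{lemma}

Both lemmas also hold with $B$ in place of $A$. Let us first see how they lead to a contradiction.

\begin{proof}[Proof of Proposition \ref{tame}]
The element $\psi=[[a,c],[b,d]]$ belongs to $N\setminus\{1\}$. By Lemma \ref{local}, the thick set $\overline{\supp\psi}$ is disjoint from $\Fix(G)$. Apply Lemma \ref{push} to it with $A$, and then to the result with $B$. We get a thick set $C$ without accumulation points. So $C$ is finite.

Let $R=C\cap\Fix(G)$, and let $T$ be given by Lemma \ref{clear}. Each point of $C\setminus R$ is moved by one of $a,b,c,d$, so it has an infinite $G$-orbit. By Neumann's lemma \cite{Neu}, a finite set of points with infinite orbits can be moved off any finite set. Choose $g\in G$ such that $g(C\setminus R)$ is disjoint from $T\cdot C$. Then choose a clopen neighbourhood $U$ of $C$ such that $T\cdot U$ is still disjoint from $g(C\setminus R)$.

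As $C$ is thick, Lemma \ref{clear} gives $v\in N\setminus\{1\}$ which is supported in $T\cdot U$ and is the identity near $R$. The thick sets $\overline{\supp v}$ and $gC=R\cup g(C\setminus R)$ are disjoint, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clear}]
Let $\xi\in R$ and $u\in N\setminus\{1\}$. Put $a_u=uau^{-1}$ and $b_u=ubu^{-1}$, and consider the three elements
$$[a,b_u],\qquad[b,a_u],\qquad[[a,a_u],[b,b_u]].$$
They are nontrivial, since $u\notin A$ and so $A$ and $uAu^{-1}$ generate their free product. One of them is the identity near $\xi$. Indeed, if $a_u$ moves $\xi$, then $b_u$ is the identity near $\xi$ and the first one works. If $b_u$ moves $\xi$, the second one works. If both fix $\xi$, the third one works by Lemma \ref{local}.

Each of the three is a word in $a,b,u$ which becomes trivial in the abelian group $A$ when $u$ is deleted. So it is a product of elements $hu^{\pm1}h^{-1}$, where $h$ ranges over a finite set $T_1\subset A$ independent of $u$. In particular, it lies in $N$, it is supported in $T_1\cdot\supp u$, and it is the identity near every point of $\Fix(A)$ near which $u$ is the identity. We can thus treat the points of $R$ one after the other, and take $T=T_1^{\#R}$.
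\end{proof}

\begin{proof}[Proof of Lemma \ref{push}]
Let $e=ab$. This element is tame, its periodic points are fixed, and $\Fix(e)=\Fix(A)$.

We first check that every $\xi\in\supp e$ converges under iteration to an attracting fixed point. Its forward orbit accumulates at some fixed point $p$. This point is not repelling: otherwise it would have a basis of neighbourhoods $J$ with $e^{-1}J\subset J$, and $\xi$ would lie in all of them. If $p$ is attracting, we are done. If $p$ is not isolated in $\Fix(e)$, the orbit enters an invariant interval on which $e$ is increasing, and converges monotonically to an attracting fixed point.

For an attracting fixed point $p$, let $\Omega_p$ be its basin, including $p$. It is open and $A$-invariant, and $e^n$ converges to $p$ uniformly on its compact subsets. Put
$$P=\{p\text{ attracting}\mid\overline{\Omega_p}\cap C\neq\emptyset\},\qquad C_*=(C\cap\Fix(A))\cup P.$$

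\emph{Accumulation points.} Let $(p_n)$ be a strictly monotone sequence in $P$, with limit $p$. Take a partition adapted to $e$. For large $n$, the point $p_n$ has a next fixed point in front of it, in the same piece. The closed interval between these two points is $e$-invariant, so it contains $\overline{\Omega_{p_n}}$ and meets $C$. It lies between $p_{n-1}$ and $p_{n+1}$. Hence $p\in C'\cap\Fix(A)$. It follows that $C_*$ is closed and that $C_*'\subset C'\cap\Fix(A)$.

\emph{Thickness.} Let $U$ be an open neighbourhood of $C_*$. Each point $\xi\in C$ which is a non-isolated point of $\Fix(A)$ has an open $A$-invariant neighbourhood $J_\xi\subset U$, namely an interval ending at a nearby point of $\Fix(A)$. The set
$$W=\bigcup_\xi J_\xi\ \cup\ \bigcup_{p\in P}\Omega_p$$
is open and $A$-invariant. The compact set $R=C\setminus W$ consists of isolated, repelling fixed points of $e$, so it is finite. A point $\eta\neq\xi$ close to $\xi\in R$ lies in some basin $\Omega_p$, and $e^{-n}\eta\to\xi$. So $p\in P$ and $\eta\in W$. Therefore $W\cup R$ is an open $A$-invariant neighbourhood of $C$.

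As $C$ is thick, Lemma \ref{clear} provides $v\in N\setminus\{1\}$ with $\overline{\supp v}\subset W$. The part of $\overline{\supp v}$ outside the sets $J_\xi$ is compact, so it lies in finitely many of the disjoint basins $\Omega_p$, $p\in P$. Hence $e^n(\overline{\supp v})\subset U$ for large $n$. This is the closure of the support of $e^nve^{-n}\in N\setminus\{1\}$, so $C_*$ is thick.
\end{proof}

\end{document}
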